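\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\Afu}{\mathbb A^1}
\newcommand{\MM}{\mathbb M}\newcommand{\bS}{\mathbb S}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\reel}{Re}\DeclareMathOperator{\Fl}{Fl}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}

\title[Non-commutative Hodge structures and zero loci]{Non-commutative Hodge structures on the quantum cohomology of zero loci}
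\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any globally generated vector bundle on a product $Y$ of Grassmannians and toric Fano manifolds, with $c_1(Y)-c_1(E)$ ample. We show that the quantum connection on the ambient cohomology of a smooth zero locus of $E$ underlies a pure and polarized integrable twistor structure (a complex non-commutative Hodge structure) for all values of the K\"ahler parameters. This follows from a quantum Lefschetz theorem for positivity, which we deduce from a criterion in terms of harmonic energy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The small quantum connection of a Fano manifold $X$ is a connection on the $z$-line with a pole of order two at the origin. It depends on a point of the torus $T_X=H^2(X,\ZZ)\otimes\CC^*$. The work of Cecotti and Vafa \cite{CV} leads one to expect that it underlies a pure and polarized integrable twistor structure at \emph{every} point of $T_X$, so that the $tt^*$ equations have a global positive solution with the Stokes data of quantum cohomology. Such structures are the complex form of the pure polarized TERP structures of \cite{Her} and of the non-commutative Hodge structures of \cite{KKP}.

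Three sources of positivity are relevant here.
\begin{enumerate}
\item
Near the large radius limit, Iritani \cite{Ir2} proves it on the classes of type $(p,p)$. This is a local statement on $T_X$.
\item
By a theorem of Sabbah \cite{Sab}, it holds for the Laplace transform of a variation of polarized Hodge structure, and a mirror provides such a variation. This settles toric manifolds \cite{Ir2} and the ambient part of nef complete intersections in them \cite{RS,Mo3}. For Grassmannians, which are exterior powers of projective spaces in this respect, see \cite{Gue}.
\item
Hertling and Sabbah \cite{HS} dispense with the mirror. If the Stokes matrix $\Sigma$ is minimal and $\Sigma+{}^t\overline\Sigma$ is positive semi-definite, they show that the inverse Laplace transform is a unitary bundle, and Sabbah's theorem applies. But the monodromy then has Jordan blocks of size at most two, which excludes Fano manifolds of dimension $\geq2$.
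\end{enumerate}

Our main result (Theorem \ref{th:main}) shows that global positivity passes to projective bundles and to zero loci. We say that a quantum connection is \emph{of Hodge type} if, with its lattice, it is the Laplace transform of a polarized Hodge module (Definition~\ref{def:hodge}). This implies positivity on the whole torus. Let $Y$ be a Fano manifold with generically semisimple small quantum cohomology, and let $E$ be a globally generated bundle with $c_1(Y)-c_1(E)$ ample. We prove that \emph{the projective bundle of $E$ is of Hodge type if and only if $Y$ is, and that in this case the ambient quantum connection of every smooth zero locus of $E$ is of Hodge type}. If $E$ is ample, this holds for the whole cohomology of the zero locus. One can take for $Y$ any product of Grassmannians and toric Fano manifolds. The bundle need not be split or homogeneous, and the zero locus need not have a known mirror, a torus action or semisimple quantum cohomology.

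This falls short of the conjecture of \cite{KKP} in two respects. We do not treat all Fano manifolds. We also work with complex coefficients, and do not identify our polarization with the one defined by the $\widehat\Gamma$-class.

The proof extends the strategy of \cite{HS} to indefinite signature. Unitary bundles are the semisimple flat bundles of harmonic energy zero. We show that the energy of the inverse Laplace transform is at least an explicit function of the Betti numbers, with equality exactly in the case of Hodge type (Theorem \ref{th:crit}). The difference does not depend on the K\"ahler parameters. It can thus be computed when the critical values separate into clusters, and for a projective bundle of rank $r$ it turns out to be $r$ times that of the base. Zero loci are then reached by a direct image.

The Gromov--Witten input is the Fourier duality of Iritani and Koto \cite{IK} and the quantum Serre theorem of Coates and Givental, in the form given in \cite{IMM}. The flat bundle that we use is Dubrovin's second structure connection \cite{Dub}; a related filtration on it appears in \cite{IMM}. The comparison of energy and degree is a Chern--Weil computation of the kind familiar from Higgs bundle theory. Constancy of energy in compact families is known (cf.\ \cite{Tos}), and the idea of testing a pluriharmonic map on the components of a singular curve goes back to Lasell and Ramachandran~\cite{LR}.

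\section{Twistor structures attached to Birkhoff families}

This section fixes the Hodge-theoretic property that we will propagate, and explains why it implies positivity.

\subsection{Birkhoff families and Laplace transformation}

Let $H$ be a complex vector space of dimension $n$ and let $T$ be an algebraic torus. A \emph{Birkhoff family} on $H$ is a flat connection on $G_0=H\otimes\cO(T)[z]$ of the form
\[
z^2\nabla_{\partial_z}=z^2\partial_z+U+z\mu,\qquad
\nabla_D=\partial_D+z^{-1}C_D\quad(D\in\operatorname{Lie}T).
\]
Here $\mu$ is constant and semisimple, with eigenspaces $H_a$ ($a\in\frac12\ZZ$). The operators $U$ and $C_D$ are regular on $T$, do not depend on $z$, and send $H_a$ into $H_{a+1}\oplus H_a\oplus H_{a-1}\oplus\cdots$. We set $G=G_0[z^{-1}]$. An index $\tau$ denotes restriction to $\tau\in T$, and if $T$ is a point we speak of a \emph{Birkhoff pair} $(U,\mu)$. Flatness implies
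\begin{equation}\label{eq:flat}
[C_D,U]=0,\qquad \partial_DU=-C_D-[C_D,\mu].
\end{equation}
The quantum connection of a Fano manifold $X$ is the family over $T_X$ with $H=H^*(X,\CC)$, $C_D=D\star$, $U=-c_1(X)\star$, and $\mu=(k-\dim X)/2$ on $H^k(X)$.

Throughout, $\kappa$ is a rational number in $(0,1)$ different from $1/2$, and $x$ runs through $\kappa+\ZZ$. Thus $\mu+x$ is invertible. Expressions such as $\kappa+1/2$ are read modulo $\ZZ$. We regard $M=z^\kappa G$ as a $\cD$-module on $T\times\Afu$, with $t=z^2\nabla_{\partial_z}$ and $\partial_t=z^{-1}$. Set $L_x=z^xG_0$, and let $e_x:H\otimes\cO(T)[t]\to L_x$ be the $\cO(T)[t]$-linear map with $e_x(h)=z^xh$.

\begin{lemma}\label{lem:M}\mbox{}
\begin{enumerate}
\item
The map $e_x$ is bijective. Away from $\det(t-U)=0$, the module $M$ is a flat bundle $V$ with frame $e_x$, and
\begin{equation}\label{eq:okubo}
e_x\circ(t-U)=e_{x+1}\circ(\mu+x),\qquad
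\partial_te_x=e_{x-1}=e_x\circ(\mu+x-1)(t-U)^{-1}.
\end{equation}
\item
$M$ is holonomic, each component of its characteristic variety dominates $T$, and the lines $\{\tau\}\times\Afu$ are non-characteristic.
\item
Every nonzero subquotient of $M$ has full support, so $M$ is the minimal extension of $V$. The submodules of $M_\tau$ correspond to the sub-connections of $G_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from $t\,z^xh=z^xUh+z^{x+1}(\mu+x)h$. For (2), the filtration $(L_{\kappa-p})_{p\geq0}$ is good, and the part of positive degree of its graded module is finite over $\cO(T)[\partial_t]$.

The gauge transformation $z^{-\mu}$ shows that $z^\kappa G_\tau$ is regular at $z=\infty$ and that $1$ is not an eigenvalue of its monodromy. Hence $z^{-1}$ is bijective on all subquotients of $M_\tau$. None of them is supported at a point, since the Laplace transform of such a module has trivial monodromy. By (2), a nonzero subquotient of $M$ restricts to a nonzero subquotient of $M_\tau$ for general $\tau$. This gives (3).
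\end{proof}

\subsection{Families of Hodge type}

We use algebraic polarized Hodge modules with complex coefficients, through the following facts (\cite{Sai1,Sai2}, cf.\ also \cite{SS}).
\begin{enumerate}
\item[(H1)]
A variation of polarized Hodge structure on a Zariski open set extends to a Hodge module, whose $\cD$-module is the minimal extension of the corresponding regular connection. Along a smooth divisor $w=0$, with $j$ the inclusion of its complement,
\[
F_p=\textstyle\sum_{k\geq0}\partial_w^k(V^{>-1}\cap j_*F_{p-k}),
\]
and $\partial_w:F_p\gr_V^\alpha\to F_{p+1}\gr_V^{\alpha-1}$ is bijective for $\alpha<0$.
\item[(H2)]
The module $\gr^F$ is Cohen--Macaulay. A non-characteristic restriction is a polarized Hodge module for the induced filtration.
\item[(H3)]
The cohomology modules of a projective direct image are polarizable Hodge modules, for the filtration induced by the filtered relative de Rham complex.
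\end{enumerate}

\begin{definition}\label{def:hodge}
A Birkhoff family is \emph{of Hodge type for $\kappa$} if $M$ underlies a polarizable complex Hodge module with $F_pM=L_{\kappa-p}$ for $p\gg0$, up to a shift of $F$. It is \emph{of Hodge type} if this holds for all $\kappa$. A Fano manifold is of Hodge type if its quantum connection is.
\end{definition}

Twisting by $e^{c/z}$ with $c\in\cO(T)$ only translates $t$, so it preserves this property.

\begin{proposition}\label{prop:twistor}
If a Birkhoff family is of Hodge type, then $(G_0,\nabla)$ underlies a variation of integrable twistor structure on $T$, which is pure of weight $0$ and polarized at every point.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:M} and (H2), $M_\tau$ is the minimal extension of a variation of polarized Hodge structure, and its Brieskorn lattice $\sum_pz^pF_pM_\tau$ is $z^\kappa G_{0,\tau}$. According to \cite[Cor.\ 3.15]{Sab}, this lattice and the Fourier transform of the polarization form a pure polarized integrable twistor structure. These pairings are horizontal in $\tau$, because they are the restrictions of the partial Fourier transform of the polarization of $M$. It remains to tensor with $z^{-\kappa}\CC[z]$. This is pure and polarized, being dual to the Laplace transform of a unitary bundle of rank one.
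\end{proof}

\section{The energy of a flat bundle}

In this section, $S$ is the complement of a finite set in $\PP^1$. All flat bundles on $S$ are assumed to have local monodromies with eigenvalues of absolute value one, and are given their regular singular algebraic structure.

\subsection{Energy and orders}

A Hermitian metric $h$ on a flat bundle $(V,\nabla)$ splits the connection as $\nabla=D_h+\theta+\theta^*$, with $D_h$ unitary and $\theta$ of type $(1,0)$. We set
\[
e(h)=\frac{i}{2\pi}\tr(\theta\wedge\theta^*),\qquad \cE(V)=\inf_h\int_Se(h).
\]
Up to a constant factor, $e(h)$ is the energy density of $h$, regarded as an equivariant map to the nonpositively curved space of Hermitian metrics on $\CC^n$.

Let $\sigma$ be a nonzero rational section of $\wedge^kV$, and let $w$ be a local coordinate at $p\in\PP^1$. Expand $\sigma=\sum w^\alpha(\log w)^jv_{\alpha,j}$ with $v_{\alpha,j}$ horizontal, and let $\ord_p\sigma\in\RR$ be the least exponent which occurs. If $\sigma$ spans the determinant of a subbundle $F$, we set $\deg F=\sum_{p\in\PP^1}\ord_p\sigma$. In particular $\deg V=0$. The next lemma is proved in the appendix.

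\begin{lemma}\label{lem:energy}\mbox{}
\begin{enumerate}
\item
There is a metric $h_0$ of finite energy such that, at each puncture, every $\sigma$ as above satisfies $\log|\sigma|_{h_0}=(\ord\sigma)\log|w|+O(\log|\log|w||)$.
\item
$\cE$ is additive in exact sequences. In particular, $\cE(V)$ depends only on the semisimplification of $V$.
\end{enumerate}
\end{lemma}

\subsection{Energy in isomonodromic families}

\begin{proposition}\label{prop:const}
Let $B$ be a smooth connected quasi-projective variety, let $\Delta\subset B\times\Afu$ be finite and \'etale over $B$, and let $V$ be a flat bundle on the complement of $\Delta$, whose restrictions $V_b$ are as above. Then $\cE(V_b)$ is independent of $b\in B$. If $V_b$ is semisimple, the infimum $\cE(V_b)$ is attained.
\end{proposition}

\begin{proof}
We may assume that $V$ is semisimple. It then has a tame pure imaginary pluriharmonic metric $h$ \cite{Mo2}. By our assumption on the monodromy, the residues of $\theta$ along $\Delta$ and along $t=\infty$ are nilpotent (cf.\ the table in \cite[\S5]{Sim}). If $w$ is a local equation of one of these divisors, we thus have
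\[
\theta=f\,dw/w+\textstyle\sum g_j\,db_j,\qquad |f|=O(1/|\log|w||),\quad|g_j|=O(1)
\]
by Simpson's estimate (\cite[\S2]{Sim}, \cite[\S4]{Mo1}). So $h$ has finite energy on each fibre. The form $e(h)$ is closed, since $D_h\theta=0$. Its integral over a tube $|w|=\epsilon$ above a path in $B$ tends to $0$ with $\epsilon$. By Stokes' formula, the energy of $h$ on a fibre is constant.

It remains to see that $h$ is minimizing on a fibre. Let $h'$ be another metric of finite energy, and truncate the cusps at $|w|=e^{-y}$. The truncated energy is convex along the geodesic homotopy from $h$ to $h'$. As $h$ is harmonic, the initial derivative is a boundary term, bounded by a constant times $\|dh\|\cdot\|d(h,h')\|$, where the norms are $L^2$ norms on the boundary circles in cylindrical coordinates. Finiteness of the energies gives $\|d(h,h')\|=O(\sqrt y)$ and $\liminf\sqrt y\,\|dh\|=0$. Hence $\int e(h')\geq\int e(h)$. The last assertion is the case where $B$ is a point.
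\end{proof}

Let now $u_1(s),\dots,u_m(s)$ be distinct germs of meromorphic functions at $s=\infty$. Let $V_s$ be an isomonodromic family of Fuchsian systems
\[
d+\textstyle\sum_jA_j(s)\,dt/(t-u_j(s)),
\]
such that $A_j(s)$ has a limit $A_j^0$ when $s\to+\infty$. A \emph{cluster} is a set $J=\{j\mid u_j-u_i=O(s^k)\}$ with at least two elements. For each cluster we fix such an $i$, take $k$ minimal, and set $u_{j,J}=\lim s^{-k}(u_j-u_i)$. We denote by $V_J$ the system $d+\sum_{j\in J}A_j^0\,dt/(t-u_{j,J})$.

\begin{proposition}\label{prop:degen}
If the local monodromies of all $V_J$ have eigenvalues of absolute value one, then $\lim_{s\to+\infty}\cE(V_s)=\sum_J\cE(V_J)$.
\end{proposition}

The proof is given in the appendix.

\subsection{Energy and degree}

\begin{proposition}\label{prop:calib}
Let $F^\bullet$ be a finite filtration of $V$ by algebraic subbundles with $\nabla F^p\subset\Omega^1\otimes F^{p-1}$. Then $\cE(V)\geq\sum_p\deg F^p$. Equality holds if $F^\bullet$ is the Hodge filtration of a variation of polarized Hodge structure. The converse holds if $V$ is semisimple.
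\end{proposition}

\begin{proof}
Let $h$ have finite energy. Let $\pi_p$ be the orthogonal projection onto $F^p$, and let $V=\bigoplus V^p$ be the orthogonal splitting of $F^\bullet$. We have $(1-\pi_p)\nabla\pi_p=a_p\,dt$, where $a_p$ has only one block, $V^p\to V^{p-1}$. Let $b_p\,d\bar t$ be the $(0,1)$-part of the block $V^{p-1}\to V^p$ of $\nabla$. Write $a=\sum a_p$, $\theta=\vartheta\,dt$ and $\omega=\frac i{2\pi}dt\wedge d\bar t$. The block $V^p\to V^{p-1}$ of $\vartheta$ is $(a_p+b_p^*)/2$, so
\[
|\vartheta|^2-|\vartheta-a|^2=\textstyle\sum_p\reel\tr(a_pb_p).
\]
Since $\nabla$ is flat, the first Chern form of the connection $\pi_p\nabla\pi_p$ on $F^p$ is $\tr(a_pb_p)\omega$. This connection differs from the Chern connection of $(F^p,h)$ by $2\pi_p\theta\pi_p$. Therefore
\[
e(h)-|\vartheta-a|^2\omega=\textstyle\sum_p\bigl[c_1(F^p,h)+d\reel\bigl(\tfrac i\pi\tr\pi_p\theta\bigr)\bigr].
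\]

Integrate over $S$ truncated at $|w|=e^{-y}$, and take Ces\`aro limits for $y\to\infty$. The exact terms contribute $0$, because their boundary integrals are $L^2$ functions of $y$. Let $\sigma$ be a rational section of $\det F^p$, and let $m(y)$ be the mean of $\log|\sigma|_h$ on a boundary circle. The integral of $c_1(F^p,h)$ is the sum of the orders of $\sigma$ in $S$, minus the sum of the $m'(y)$ over the cusps. The gradient of $d(h,h_0)$ is $L^2$, so the mean of $d(h,h_0)$ is $O(\sqrt y)$, and $m(y)/y\to-\ord\sigma$ by Lemma \ref{lem:energy}. We obtain
\[
\int_Se(h)=\sum_p\deg F^p+\int_S|\vartheta-a|^2\omega.
\]
Finally, $\vartheta=a$ means that $\nabla=D_h+a\,dt+a^*d\bar t$ with $D_h$ preserving each $V^p$. This says that $h$ is the Hodge metric of a polarized variation with Hodge filtration $F^\bullet$. Hodge metrics have finite energy, and the infimum is attained if $V$ is semisimple. The assertions follow.
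\end{proof}

\section{A numerical criterion for Hodge type}

We now compute the bound of Proposition \ref{prop:calib} for the flat bundle $V$ of a Birkhoff pair.

\begin{definition}
A Birkhoff pair is \emph{massive} if $U$ is semisimple and $P_u\mu P_u=0$ for each spectral projector $P_u$ of $U$. We then have $\tr\mu=0$ and, writing $y_+=\max(y,0)$, we define the finite sum
\[
d_\kappa(\mu)=\sum_{x\in\kappa+\ZZ}\bigl[\tr(1-x-\mu)_+-n(1-x)_+\bigr].
\]
\end{definition}

The mean of $d_\kappa(\mu)$ over $\kappa\in(0,1)$ is $\frac12\tr\mu^2$. Let $F^x\subset V$ be the subbundle spanned by the $e_x(H_a)$ with $a<1-x$. By \eqref{eq:okubo}, $F^{x+1}\subset F^x$ and $\partial_tF^{x+1}\subset F^x$.

\begin{theorem}\label{th:crit}
For a massive pair, $\cE(V)\geq d_\kappa(\mu)$. The pair is of Hodge type for $\kappa$ if and only if $G$ is semisimple and equality holds. In that case $F^\bullet$ is the Hodge filtration of a polarized variation on $V$.
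\end{theorem}

\begin{proof}
\emph{Local structure.}
Let $u$ be an eigenvalue of $U$, of multiplicity $m_u$. The residue $A=(\mu+x-1)P_u$ of \eqref{eq:okubo} satisfies $A^2=(x-1)A$, and $x\notin\ZZ$. Hence there are horizontal sections $v_i$ ($i\leq m_u$) and $w_j$ ($j\leq n-m_u$) such that, for all $x$,
\begin{equation}\label{eq:frame}
(t-u)^{x-1}v_i,\ w_j\quad\text{form a basis of $L_x$ near $u$.}
\end{equation}
In particular $L_\kappa=V^{>-1}M$.

At infinity, set $w=1/t$. In the frame $e_xw^\mu$, the matrix of $w\partial_w$ is
\[
\mu-(\mu+x-1)(1-w^{1-\mu}Uw^\mu)^{-1}.
\]
It is holomorphic, and its value at $w=0$ is $1-x$ plus a nilpotent matrix. So, if $h_j\in H_{a_j}$ is a basis of $H$, the order at infinity of $\sum f_j(t)e_x(h_j)$ is $\min(1-x-a_j-\deg f_j)$, and similarly in exterior powers. Every nonzero $\sigma\in\wedge^kL_x$ thus satisfies
\begin{equation}\label{eq:orders}
\ord_u\sigma\geq-m_u(1-x)_+,\qquad\ord_\infty\sigma\leq\tr(1-x-\mu)_+.
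\end{equation}

\emph{The inequality.}
Let $\sigma_x$ be the exterior product of the $e_x(h_j)$ with $a_j<1-x$. It gives equality at infinity in \eqref{eq:orders}. Hence $\deg F^x\geq\tr(1-x-\mu)_+-n(1-x)_+$, and Proposition \ref{prop:calib} gives $\cE(V)\geq d_\kappa(\mu)$.

\emph{Equality implies Hodge type.}
Assume that $G$, hence $V$, is semisimple, and that equality holds. Then $F^\bullet$ is a Hodge filtration, and $\ord_u\sigma_x=-m_u(1-x)_+$ for all $u$ and $x$. By (H1), $M$ is a Hodge module with
\[
F_pM=\textstyle\sum_{k\geq0}z^{-k}(L_\kappa\cap F^{\kappa-p+k}).
\]
For $x>1$ we have $\ord_u\sigma_x=0$. By \eqref{eq:frame}, $\sigma_x$ then vanishes nowhere as a section of an exterior power of $L_\kappa$. So the factors of $\sigma_x$ span $L_\kappa\cap F^x$, which is therefore contained in $L_x$. This inclusion is trivial for $x\leq\kappa$, and we get $F_pM\subset L_{\kappa-p}$.

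The equalities $\ord_u\sigma_\kappa=m_u(\kappa-1)$ mean that $L_\kappa\cap F^\kappa$ maps onto $L_\kappa/L_{\kappa+1}$. Hence $z^{-k}F_0M\subset F_pM$ maps onto $L_{\kappa-k}/L_{\kappa-k+1}$ for $0\leq k\leq p$. As soon as $F^{\kappa-p}=V$, we also have $L_\kappa\subset F_pM$, and so $F_pM=L_{\kappa-p}$.

\emph{Hodge type implies equality.}
A polarizable Hodge module is semisimple. From $\partial_t^kF_pM\subset F_{p+k}M$ we get $F_pM\subset L_x$ for all $p$, with $x=\kappa-p$. Let $\sigma$ generate the determinant of the free $\CC[t]$-module $F_pM$.

If $p<0$, then $F_pM=L_\kappa\cap j_*F_p$ is a direct summand of $L_\kappa$, so $\ord_u\sigma\leq0$. Assume $p\geq0$. The last part of (H1) shows that $F_0M$ maps onto $\gr_V^{\kappa-1}M=L_\kappa/L_{\kappa+1}$. So the determinant of the direct summand $L_\kappa\cap F_pM$ of $L_\kappa$ has order $m_u(\kappa-1)$ at $u$. Moreover $F_pM$ maps onto $L_x/L_\kappa$, which has length $pm_u$ at $u$. Thus $\ord_u\sigma=m_u(x-1)$.

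In both cases, \eqref{eq:orders} gives $\deg F_pV\leq\tr(1-x-\mu)_+-n(1-x)_+$. By Proposition~\ref{prop:calib}, $\cE(V)=\sum\deg F_pV\leq d_\kappa(\mu)$.
\end{proof}

\section{Fano manifolds with semisimple quantum cohomology}

We call a Fano manifold $X$ \emph{massive} if the ring $(H^*(X),\star_\tau)$ is semisimple for some $\tau\in T=T_X$. Its cohomology is then of type $(p,p)$ \cite{BM}. Let $T^\circ$ be the dense open set where the ring is semisimple and $U$ has the largest number of distinct eigenvalues. On $T^\circ$, let $P_i$ be the multiplications by the primitive idempotents, and write $U=\sum u_iP_i$. By a lemma of Dubrovin (cf.\ \cite[\S2.4]{GGI}),
\begin{equation}\label{eq:PmuP}
P_i\mu P_j=0\quad\text{whenever }u_i=u_j.
\end{equation}
So the pairs $(U_\tau,\mu)$, $\tau\in T^\circ$, are massive. From \eqref{eq:flat} we also get
\begin{equation}\label{eq:du}
C_DP_i=-(\partial_Du_i)P_i.
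\end{equation}

\subsection{Semisimplicity of the connection}

\begin{lemma}\label{lem:ss}
If $X$ is massive, there is a graded decomposition $H=\bigoplus K_\nu$, stable under all $C_D$, such that the connection induced on each $K_\nu[z,z^{-1}]$ is simple for every $\tau\in T^\circ$.
\end{lemma}

\begin{proof}
Fix $\tau\in T^\circ$. Let $G'\subset G_\tau$ be a sub-connection of rank $k$, and let $\sigma=\sum_{j\leq m}\sigma_jz^j\in(\wedge^kH)[z]$, with $\sigma_m\neq0$, generate $\det(G'\cap G_{0,\tau})$. Then $z^2\nabla_{\partial_z}\sigma=c(z)\sigma$ for a polynomial $c$ of degree $\leq1$. As the pair is massive, a formal gauge transformation $1+O(z)$ reduces the connection to $z^2\partial_z+U$. It follows that $c(z)=c(0)+O(z^2)$, so $c$ is constant.

The coefficient of $z^{m+1}$ gives $\mu\sigma_m=-m\sigma_m$. In the coefficient of $z^m$, the component of weight $1-m$ gives $N\sigma_m=0$, where $N$ is the cup product with $c_1(X)$. By the hard Lefschetz theorem, $N$ and $2\mu$ belong to an $\mathfrak{sl}_2$-triple. Hence $m=0$ and $\sigma$ is invariant under $\mathfrak{sl}_2$. We conclude that $G'=K[z,z^{-1}]$, where $K\subset H$ is stable under $U$ and $\mathfrak{sl}_2$.

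Take now $\tau$ real, and let $K$ be the socle of $H$ for the action of $U$ and $\mu$. It is real, and its orthogonal $K^\perp$ for the Poincar\'e pairing is also stable. So $K\cap K^\perp$ is a real isotropic $\mathfrak{sl}_2$-submodule, which is zero by the Hodge--Riemann relations. Then $K^\perp$ has zero socle, and $K=H$.

Choose a decomposition into simple summands at this point. By isomonodromy, its projectors extend to horizontal endomorphisms $\varpi_\nu$ of $M$ over a neighbourhood of $\tau$. By the first part of the proof they do not depend on $z$. The equation $\partial_D\varpi_\nu+z^{-1}[C_D,\varpi_\nu]=0$ then shows that they are constant and commute with $C_D$. Simplicity on all of $T^\circ$ follows from isomonodromy again.
\end{proof}

\subsection{The defect}

By Proposition \ref{prop:const}, $\cE_\kappa(X):=\cE(V_\tau)$ does not depend on $\tau\in T^\circ$. We define the \emph{defect}
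\[
\delta_\kappa(X)=\cE_\kappa(X)-d_\kappa(\mu)\geq0.
\]

\begin{proposition}\label{prop:defect}
A massive Fano manifold is of Hodge type for $\kappa$ if and only if $\delta_\kappa(X)=0$.
\end{proposition}

\begin{proof}
Necessity follows from (H2) and Theorem \ref{th:crit}. Assume that $\delta_\kappa(X)=0$. Defects are additive and nonnegative, so we may replace $H$ by one of the $K_\nu$. The filtration $F^\bullet$ is transversal in all directions, because $\nabla_De_x=e_{x-1}C_D$. It is a Hodge filtration on each fibre over $T^\circ$.

By \eqref{eq:okubo}, \eqref{eq:PmuP} and \eqref{eq:du}, the connection form of $\det V$ is $(x-1)\,d\log\det(t-U)$. So $\det V$ is regular and unitary. Since $V_\tau$ is simple, the flat Hermitian forms on the $V_\tau$ make up a real local system of rank one on $T^\circ$. It is oriented by the polarizations, and a power of it is trivial because $\det V$ is unitary. It is therefore trivial, and $V$ is a polarized variation over $T^\circ$.

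Let $V'$ be the regular connection with the same monodromy as $V$. Both are regular and simple on the fibres, so generically $V\simeq V'\otimes\Lambda$, for a connection $\Lambda$ of rank one on the base. Taking determinants, we see that $\Lambda$, and hence $V$, is regular. By (H1) and Lemma \ref{lem:M}, $M$ is a Hodge module.

For $p\gg0$, the submodules $F_pM$ and $L_{\kappa-p}$ have the same restriction to each fibre over $T^\circ$, by (H2) and the proof of Theorem \ref{th:crit}. Since $M/L_{\kappa-p}$ is $\cO(T)$-free, we get $F_pM\subset L_{\kappa-p}$, with equality over $T^\circ$. By (H2) and Lemma \ref{lem:M}(2), $\gr^FM$ has no $\cO(T)$-torsion. So equality holds over $T$.
\end{proof}

\begin{proposition}\label{prop:toric}
Toric Fano manifolds are massive and of Hodge type.
\end{proposition}

\begin{proof}
This restates known results. For the first assertion see \cite{OT}. Let $d=\dim X$ and $\tau\in T^\circ$. By the mirror theorem \cite{Giv,Ir1}, $z^{d/2}G_{0,\tau}$ is the Brieskorn lattice of a convenient nondegenerate Laurent polynomial $f$. Write $\kappa-d/2\equiv k/m\bmod\ZZ$ with $0<k<m$. The function $f+v^m$ on $(\CC^*)^d\times\CC$ is convenient and nondegenerate, hence cohomologically tame. By \cite[\S4]{Sab}, its Brieskorn lattice is that of a polarizable Hodge module. One of the eigenspaces of $v\mapsto e^{2\pi i/m}v$ on this lattice is $z^{d/2+k/m}G_{0,\tau}$. So the pair at $\tau$ is of Hodge type for $\kappa$, and $\delta_\kappa(X)=0$.
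\end{proof}

\section{Projective bundles and zero loci}

In this section $Y$ is a massive Fano manifold of positive dimension, and $E$ is a globally generated bundle of rank $r$ with $c_1(Y)-c_1(E)$ ample. Until \S\ref{sub:main} we assume $r\geq2$. Let $X$ be the bundle of lines in $E^\vee$, and let $\xi=c_1(\cO_X(1))$. The class $c_1(X)=r\xi+c_1(Y)-c_1(E)$ is ample. We write $(Q,q)$ for the coordinates on $T_X=T_Y\times\CC^*$, so that $\partial_\xi=q\partial_q$. We give $z$ the degree $1$, $q$ the degree $r$, and $Q^\gamma$ the degree $(c_1(Y)-c_1(E))\cdot\gamma$. Cohomology is graded by half its usual degree, and $\CC[Q]$ denotes the algebra of effective classes.

\subsection{Fourier duality}

Let $W$ be the total space of $E^\vee$, and let $\lambda$ be the equivariant parameter of the scaling action, of degree $1$. Let $\MM_X$ and $\MM_W(\lambda)$ be the fundamental solutions $1+O(z^{-1})$ of the small quantum connection of $X$ and of the equivariant one of $W$. They transform these connections into the ones defined by the cup product. For a series $J(\lambda)$ with coefficients in $H^*(Y)[\lambda,z,z^{-1}]$, set
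\[
\widehat J=\sum_{k\geq0}\frac{q^k\,J(\xi+kz)}{\prod_{c=1}^ke_{\xi+cz}(E^\vee)},\qquad
e_\lambda(E^\vee)=\textstyle\sum_i\lambda^ic_{r-i}(E^\vee).
\]
Iritani and Koto \cite[Th.\ 1.1 and 1.12]{IK} prove that the formula
\begin{equation}\label{eq:FT}
\MM_X(\FT\alpha)=(\MM_W\alpha)\,\widehat{\ }
\end{equation}
defines a graded isomorphism
\[
\FT:H^*(Y)[\lambda,z][Q]\longrightarrow H^*(X)[z][Q,q].
\]
It commutes with $\nabla_D$ for $D\in H^2(Y)$, turns $\lambda$ into $z\nabla_\xi$, and turns the shift operator $\bS$ into $q$. The latter is characterized by
\begin{equation}\label{eq:shift}
\MM_W(\lambda)\,(\bS\alpha)(\lambda)=e_\lambda(E^\vee)\,\MM_W(\lambda-z)\,\alpha(\lambda-z).
\end{equation}

Their theorem concerns big quantum cohomology, and involves completions and a mirror map. Here all variables have positive degree and $r\geq2$. So completions are unnecessary, and $(\MM_W1)\,\widehat{\ }=1+O(z^{-2})$, which means that the mirror map fixes the origin and $\FT1=1$. As $\FT$ is compatible with the connections in all directions of big quantum cohomology, its reduction modulo $z$ is a ring isomorphism.

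\subsection{The defect of a projective bundle}

For $\tau\in T_Y$, consider the curve in $T_X$ given by
\[
q=s^r,\qquad Q^\gamma=\tau^\gamma s^{-c_1(E)\cdot\gamma}.
\]
For $\zeta^r=1$, define $\tau_\zeta\in T_Y$ by $\tau_\zeta^\gamma=\tau^\gamma\zeta^{c_1(E)\cdot\gamma}$. We identify $H^*(X)$ with $H^*(Y)\otimes\CC[\ell]/(\ell^r-1)$ by sending $s^{-a}\xi^a\phi$ to $\phi\otimes\ell^a$ for $0\leq a<r$. Then $\mu_X=\mu_Y\otimes1+1\otimes\mu_\PP$, where $\PP$ stands for $\PP^{r-1}$.

\begin{lemma}\label{lem:limit}
In this basis, the structure constants of the quantum product of $X$ are polynomial in $s^{-1}$. At $s=\infty$ the algebra is the product of the algebras $(H^*(Y),\star_{\tau_\zeta})$, and $\ell$ has the value $\zeta$ on the factor of index $\zeta$.
\end{lemma}

\begin{proof}
Define a second grading, called weight. Let $\lambda$ and $z$ have weight $1$, let $q$ have weight $r$, let $Q^\gamma$ have weight $-c_1(E)\cdot\gamma$, and let $\xi^a\phi$ have weight $a$, for $a<r$ and $\phi\in H^*(Y)$. We say that an operator is filtered if it does not increase weights. Its leading part is the part which preserves them.

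The invariants of $W$ in class $\gamma$ are those of $Y$, twisted by an inverse equivariant Euler class $\lambda^{-r+c_1(E)\cdot\gamma}(1+O(\lambda^{-1}))$. The pairing is twisted by $\lambda^{-r}(1+O(\lambda^{-1}))$. So the product of $W$ is filtered, and its leading part is the product of $Y$ with $Q^\gamma$ replaced by $Q^\gamma\lambda^{c_1(E)\cdot\gamma}$. For the same reason $\MM_W$ is filtered, with leading part $1$. The map $J\mapsto\widehat J$ is filtered, and its leading part is the corresponding map for the trivial bundle.

Restrict \eqref{eq:FT} to the classes $\lambda^a\phi$ with $a<r$. It becomes a Birkhoff factorization $\MM_X\Phi$ of a filtered matrix with leading part $1\otimes\MM_\PP$. The two factors are computed by induction on the degree in $(Q,q)$, using only products and the separation of negative and nonnegative powers of $z$. So $\MM_X$ is filtered, with leading part $1\otimes\MM_\PP$.

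By \eqref{eq:FT} again, $\FT$ is filtered, with the same leading part as for the trivial bundle. Modulo $z$, this leading part is the bijection $\lambda^{a+rk}\phi\mapsto q^k\xi^a\phi$. Therefore the product of $X$ is filtered, with the leading part found for $W$ and with $\lambda^r=q$. On our curve and in our basis, a term which lowers the weight by $j$ is proportional to $s^{-j}$.
\end{proof}

\begin{proposition}\label{prop:bundle}
The manifold $X$ is massive, and $\delta_\kappa(X)=r\,\delta_\kappa(Y)$.
\end{proposition}

\begin{proof}
Choose $\tau$ general, so that all $\tau_\zeta$ belong to $T_Y^\circ$. The limit algebra is semisimple, so $X$ is massive, and the curve lies in $T_X^\circ$ for $s\gg0$. The projectors $P_{i,\zeta}$ are holomorphic in $(\tau,s^{-1})$, with limits $P_i(\tau_\zeta)\otimes P_\zeta$, where $P_\zeta$ is the spectral projector of $\ell$. Since $U/s\to-r\ell$, the eigenvalues are
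\[
u_{i,\zeta}=-r\zeta s+u^0_{i,\zeta}(\tau)+O(s^{-1}).
\]
By \eqref{eq:du}, $u^0_{i,\zeta}(\tau)$ has the same differential as $u_i(\tau_\zeta)$. Both functions are homogeneous of degree one for the flow of $c_1(Y)$, so they are equal.

We apply Proposition \ref{prop:degen} to the system \eqref{eq:okubo}, whose residues $(\mu_X+x-1)P_{i,\zeta}$ converge. There are three kinds of clusters.
\begin{enumerate}
\item
The set of all poles. The limit system has residue $(\mu_Y+\mu_\PP+x-1)(1\otimes P_\zeta)$ at $-r\zeta$. It is the direct sum, over the eigenvalues $a$ of $\mu_Y$ counted with multiplicity, of the systems of $\PP$ with parameter $\kappa+a$.
\item
For each $\zeta$, the set of the $u_{i,\zeta}$. The kernel of $1\otimes P_\zeta$ is a trivial subsystem. Since $P_\zeta\mu_\PP P_\zeta=0$, the quotient is the system of $Y$ at $\tau_\zeta$.
\item
Smaller clusters, in which $\zeta$ and the value of $u_i(\tau_\zeta)$ are fixed. The common kernel of their projectors is a trivial subsystem. By \eqref{eq:PmuP}, the residues on the quotient are $(x-1)P_i$, so the quotient is unitary. These clusters have energy zero.
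\end{enumerate}
All local exponents are real. By Proposition \ref{prop:degen} and Lemma \ref{lem:energy},
\[
\cE_\kappa(X)=\textstyle\sum_a\cE_{\kappa+a}(\PP)+r\,\cE_\kappa(Y).
\]
On the other hand, let $b$ run through the eigenvalues of $\mu_\PP$ and set $y=1-x$. Then
\[
\sum_{a,b}\bigl[(y-a-b)_+-y_+\bigr]=\sum_{a,b}\bigl[(y-a-b)_+-(y-a)_+\bigr]+r\sum_a\bigl[(y-a)_+-y_+\bigr].
\]
Summing over $x$, we get $d_\kappa(\mu_X)=\sum_ad_{\kappa+a}(\mu_\PP)+r\,d_\kappa(\mu_Y)$. The result follows, since $\delta_{\kappa+a}(\PP)=0$ by Proposition \ref{prop:toric}.
\end{proof}

\subsection{The zero locus as a direct image}

Let $\iota:Z\hookrightarrow Y$ be the nonempty zero locus of a transverse section of $E$. Its \emph{ambient cohomology} is $H_{\rm amb}=\iota^*H^*(Y)$.

The universal zero locus in $Y\times\PP(H^0(E))$ is a projective bundle over $Y$. By Deligne's invariant cycle and semisimplicity theorems \cite[\S4]{Del}, $H_{\rm amb}$ is therefore the monodromy invariant part of $H^*(Z)$, and the Poincar\'e pairing is nondegenerate on it. It is stable under the quantum product with parameters in $T_Y$, and so carries a Birkhoff family over $T_Y$.

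Under this nondegeneracy condition, the quantum Serre theorem \cite[Cor.\ 1.2]{IMM} says that $K=c_r(E)H^*(Y)$ is a sub-connection of the non-equivariant quantum connection of $W$, and that $\iota_*:H_{\rm amb}\to K$ is an isomorphism of connections after a change of parameters. By homogeneity, this change consists here of a translation of $T_Y$ and a twist by $e^{c/z}$ with $c\in\cO(T_Y)$. Neither affects Hodge type.

\begin{lemma}\label{lem:image}
The image of $\bS$ modulo $\lambda$ is $K[z][Q]$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, it is the image of $\MM_W(0)^{-1}c_r(E)\,\MM_W(-z)$. Since $K$ is a sub-connection, $\MM_W(0)$ preserves it, and the image lies in $K[z][Q]$. Modulo $Q$ the operator is $c_r(E)$. We conclude by the graded Nakayama lemma.
\end{proof}

\begin{proposition}\label{prop:zero}
If $X$ is of Hodge type, so is the quantum connection on $H_{\rm amb}$.
\end{proposition}

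\begin{proof}
Let $M$ be the Hodge module of $X$, on $T_Y\times\CC^*\times\Afu$. Let $\overline M$ be its minimal extension to $T_Y\times\PP^1\times\Afu$, and let $\pi$ be the projection along $\PP^1$. By (H3), $N=\mathcal H^0\pi_+\overline M$ is a polarizable Hodge module. The quotient of the localized extension of $M$ by $\overline M$ is supported on $q\in\{0,\infty\}$, so its direct image lies in degree $0$. Hence $N$ embeds in $M/\nabla_\xi M$, where the form $m\,dq/q$ corresponds to the class of $m$.

Set $L_x^+=z^xH^*(X)\otimes\cO(T_Y)[q,z]$ and $M^+=\bigcup L_x^+$. Modulo $q$, the operator $\xi\star$ is the cup product, which is nilpotent. So $(q^kM^+)_k$ is the $V$-filtration along $q=0$, and $\nabla_\xi$ is bijective on $M/M^+$. Using $\FT$, we find
\[
M/\nabla_\xi M=M^+/\nabla_\xi M^+=z^\kappa H^*(Y)\otimes\cO(T_Y)[z,z^{-1}],
\]
on which $\nabla_D$ is the non-equivariant connection of $W$. By Lemma \ref{lem:image}, the image of $qL_x^+$ is $K_x:=z^xK\otimes\cO(T_Y)[z]$.

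The operator $\nabla_{z\partial_z}+\nabla_{c_1(X)}$ is the total degree minus $\frac12\dim X$, and $\nabla_\xi$ acts by zero on the quotient. Since $r-\frac12\dim X=\frac12-\frac12\dim Z$, the module $\bigcup K_x$ is the one attached to $H_{\rm amb}$ with parameter $\kappa+1/2$. It is thus enough to prove that $F_pN=K_{\kappa-p}$ for $p\gg0$, where $F_pN$ is induced by the complex $F_{p-1}\overline M\to\Omega^1_{\PP^1}\otimes F_p\overline M$.

Restrict this complex to the affine chart $q\neq\infty$. By (H1), every class in $F_pN$ is represented there, modulo exact forms, by some $m\,dq$ with $m\in M^+\cap F_pM=L^+_{\kappa-p}$. So $F_pN\subset K_{\kappa-p}$.

Conversely, choose finitely many $m_i\in L_\kappa^+$ such that the classes of the $qm_i$ form a basis of $z^\kappa K$. By Lemma \ref{lem:M}(1), the classes of the forms $z^{-p}m_i\,dq$ generate $K_{\kappa-p}$ over $\cO(T_Y)[t]$. We must show that these forms extend to sections of $\Omega^1_{\PP^1}\otimes F_p\overline M$ at $q=\infty$. By (H1), it suffices to show that the order of $z^{-p}m_i$ along $q=\infty$ tends to infinity with $p$.

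Put $q=s^r$, and keep $Q$ and $t$ bounded. By homogeneity, $s^\mu Us^{-\mu}=s(U_\infty+O(s^{-1}))$, where $U_\infty$ is the value of $U$ at $Q=0$, $q=1$. It is invertible, because its eigenvalues are the $-r\zeta$. So the discriminant does not meet $q=\infty$, and \eqref{eq:okubo} gives
\[
e_{x-1}s^{-\mu}=e_xs^{-\mu}\cdot O(s^{-1}).
\]
Iterating this relation gives the required growth of the order.
\end{proof}

\subsection{The main theorem}\label{sub:main}

\begin{theorem}\label{th:main}
Let $Y$ be a Fano manifold with generically semisimple small quantum cohomology, and let $E$ be a globally generated vector bundle on $Y$ such that $c_1(Y)-c_1(E)$ is ample.
\begin{enumerate}
\item
The bundle of lines in $E^\vee$ is of Hodge type if and only if $Y$ is.
\item
Assume that $Y$ is of Hodge type, and let $Z$ be the zero locus of a transverse section of $E$. Then the quantum connection on the ambient cohomology of $Z$ is of Hodge type. In particular, it underlies a variation of integrable twistor structure which is pure of weight $0$ and polarized at every point of $T_Y$. If $E$ is ample, the same holds for the whole of $H^*(Z)$.
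\item
The assumptions on $Y$ in \textup{(2)} are satisfied by every product of Grassmannians and toric Fano manifolds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) follows from Propositions \ref{prop:bundle} and \ref{prop:defect}.

(2) If $r=1$, we replace $(Y,E)$ by $(Y\times\PP^1,E\boxplus\cO(1))$. This does not change $Z$, and $Y\times\PP^1$ is of Hodge type by (1). So we may assume $r\geq2$. The assertion on the ambient part then follows from (1) and Propositions \ref{prop:zero} and \ref{prop:twistor}.

Suppose that the original $E$ is ample. By Sommese's Lefschetz theorem \cite[Th.\ 7.1.1]{Laz} and hard Lefschetz, the orthogonal $H'$ of $H_{\rm amb}$ consists of primitive classes of middle degree. It is a sub-connection on which $\mu=0$. For real $\tau$, the restriction of $U$ to $H'$ is real, preserves Hodge types and is self-adjoint for the Poincar\'e pairing. So it is Hermitian for the Hodge metric, hence semisimple. By \eqref{eq:flat}, $[U,dU]=0$ on $H'$. The spectral projectors are therefore constant on an open set of real points, and they diagonalize $U$ on all of $T_Y$. So $H'$ is a sum of twists of the trivial connection by factors $e^{c/z}$. These are of Hodge type, since their bundles $V$ are unitary of rank one.

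(3) By Proposition \ref{prop:toric}, it is enough to show that, if $Y'$ is massive and of Hodge type, then so is $Y'\times\operatorname{Gr}(k,m)$. This product is massive, because Grassmannians are \cite{Abr}. Let $S_j$ be the tautological subbundles on flag manifolds, and $\omega_j=c_1(S_j^\vee)$.

The manifold $\Fl(1,\dots,j+1;m)$ is obtained from $\Fl(1,\dots,j;m)$ as in (1), with $E=\wedge^{m-j-1}(\CC^m/S_j)$. Here $c_1(E)=(m-j-1)\omega_j$, whereas $\omega_j$ has coefficient $m-j+1$ in the anticanonical class of the base. So $Y'\times\Fl(1,\dots,k;m)$ is of Hodge type.

Similarly, $\Fl(j-1,\dots,k;m)$ is obtained from $\Fl(j,\dots,k;m)$ with $E=\wedge^{j-1}S_j^\vee$. Here $c_1(E)=(j-1)\omega_j$, and the anticanonical coefficient is at least $j+1$. By Proposition \ref{prop:bundle}, the products of these manifolds with $Y'$ are massive, and
\[
k!\,\delta_\kappa(Y'\times\operatorname{Gr}(k,m))=\delta_\kappa(Y'\times\Fl(1,\dots,k;m))=0.\qedhere
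\]
\end{proof}

\begin{remarks}\mbox{}
\begin{enumerate}
\item
On a single Grassmannian, the ampleness condition just says that $Z$ is Fano. The theorem thus applies to ordinary Gushel--Mukai varieties of dimension $\geq3$, to K\"uchle's fourfolds, and to those varieties of linear subspaces of general complete intersections which are Fano. For a sum of line bundles on a toric manifold, the ambient statement is contained in \cite{RS,Mo3}, where the nef case is also treated.
\item
The theorem can be iterated. Each projective bundle in (1) can serve as a new $Y$. So can $Z$, if it is massive and all its cohomology is ambient.
\item
Mirror symmetry enters the proof of (1) and (2) only for projective spaces. For an arbitrary massive Fano manifold, Proposition \ref{prop:defect} reduces global positivity to the vanishing of one nonnegative real number $\delta_\kappa(X)$. We expect that it always vanishes, but we have no proof of this.
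\end{enumerate}
\end{remarks}

\appendix
\section{Proofs of Lemma \ref{lem:energy} and Proposition \ref{prop:degen}}

We allow locally Lipschitz metrics, which does not change the infimum of the energy. By nonpositive curvature, a geodesic interpolation between two maps has, at each fixed time, derivatives bounded by the larger of those of the two maps.

\subsection{Filling a cusp}

\begin{lemma}\label{lem:cap}
Consider a flat bundle on $S^1\times[0,\infty)$, whose monodromy $A$ has eigenvalues of absolute value one. Any metric on $S^1\times\{0\}$ extends to a metric of finite energy which, at height $y$, is at distance $O(\log(2+y))$ from its initial value. If the energy of the initial loop is at most $\eta^2\leq1$, the extension can be chosen with energy $O(\eta)$, the constant depending only on the rank.
\end{lemma}

\begin{proof}
Let $h_0$ be the metric at a base point, so that $d(h_0,A^*h_0)=O(\eta)$. Choose an $h_0$-orthonormal basis $(v_j)$ in which $A$ is upper triangular. Since $|\det A|=1$, we have $\tr(A^*A)=n+O(\eta^2)$, and the off-diagonal entries of $A$ are $O(\eta)$. Let $h_y$ be the diagonal metric with $|v_j|=(1+\eta y)^j$. Both $|\partial_yh_y|$ and $d(h_y,A^*h_y)$ are $O(\eta/(1+\eta y))$. Joining $h_y$ to $A^*h_y$ by a geodesic gives a metric on the cylinder with energy $O(\eta)$. A geodesic homotopy of length one, with energy $O(\eta^2)$, connects it to the given loop. For an arbitrary initial loop, we use the same construction with $\eta=1$.
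\end{proof}

\subsection{Proof of Lemma \ref{lem:energy}}

Filling the cusps as above gives (1), because the logarithms of the norms of horizontal sections are $O(\log y)$, with $y=-\log|w|$.

For a compact subsurface $C\subset S$, set $\cE(V,C)=\inf_h\int_Ce(h)$. We claim that
\begin{equation}\label{eq:sup}
\cE(V)=\sup_C\cE(V,C).
\end{equation}
Indeed, truncate the cusps at height $R$, and take an almost minimizing metric on the truncated surface. Each cusp contains a circle on which its energy is $O(1/R)$. Filling the cusps beyond these circles costs $O(R^{-1/2})$, whence the claim.

Let $0\to V'\to V\to V''\to0$ be exact. A metric $h$ on $V$ induces metrics $h'$ and $h''$, whose fields $\theta$ are the diagonal blocks of that of $h$. So $e(h)\geq e(h')+e(h'')$. Conversely, given $h'$, $h''$ and a $C^\infty$ splitting, $e(\epsilon h'\oplus h'')$ tends to $e(h')+e(h'')$ uniformly on $C$ when $\epsilon\to0$. Thus $\cE(\cdot,C)$ is additive, and (2) follows from \eqref{eq:sup}.\qed

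\subsection{Proof of Proposition \ref{prop:degen}}

Let $S_s$ and $S_J$ be the punctured lines which carry $V_s$ and $V_J$. The clusters form a tree under inclusion. Use the coordinates $s^{-k}(t-u_i(s))$, corrected near each $u_{j,J}$ by a cut-off translation which tends to zero. They identify $S_s$, up to a quasiconformal dilatation tending to $1$, with the surface obtained from the $S_J$ by joining their cusps in pairs, along the edges of the tree, through cylinders of lengths tending to infinity. There is no twist, because $s$ is real. Energies are changed only by a factor $1+o(1)$.

By isomonodromy, $V_s$ is glued from flat bundles $W_J$ on the $S_J$, and neither these nor the gluing maps depend on $s$. The connection matrices converge to that of $V_J$ on compact subsets of $S_J$. So $W_J$ and $V_J$ have the same character, and $\cE(W_J)=\cE(V_J)$.

Restricting metrics to large compact subsets of the $S_J$ and using \eqref{eq:sup}, we get $\liminf\cE(V_s)\geq\sum\cE(W_J)$.

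For the reverse inequality, take a metric on each $W_J$ with energy at most $\cE(W_J)+\epsilon$. After a modification beyond circles of small energy, we may assume that it is given in each cusp by Lemma \ref{lem:cap}. On a cylinder of length $R$, the two metrics coming from its ends are then at distance $O(\log R)$ from each other. We interpolate between them along geodesics on the middle third. The energy of this third is bounded by a constant times the sum of $(\log R)^2/R$ and of the energies of the two metrics beyond height $R/3$. It tends to zero, so $\limsup\cE(V_s)\leq\sum\cE(W_J)$.\qed

\begin{thebibliography}{99}
\bibitem{Abr} L.~Abrams, \emph{The quantum Euler class and the quantum cohomology of the Grassmannians}, Israel J. Math. 117 (2000).
\bibitem{BM} A.~Bayer, Yu.~Manin, \emph{(Semi)simple exercises in quantum cohomology}, in The Fano Conference, Univ. Torino, 2004.
\bibitem{CV} S.~Cecotti, C.~Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993).
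\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{Dub} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996.
\bibitem{GGI} S.~Galkin, V.~Golyshev, H.~Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016).
\bibitem{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998.
\bibitem{Gue} M.~Guest, \emph{Topological-antitopological fusion and the quantum cohomology of Grassmannians}, Jpn. J. Math. 16 (2021).
\bibitem{Her} C.~Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and the construction for singularities}, J. reine angew. Math. 555 (2003).
\bibitem{HS} C.~Hertling, C.~Sabbah, \emph{Examples of non-commutative Hodge structures}, J. Inst. Math. Jussieu 10 (2011).
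\bibitem{Ir1} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).
\bibitem{Ir2} H.~Iritani, \emph{$tt^*$-geometry in quantum cohomology}, arXiv:0906.1307.
\bibitem{IK} H.~Iritani, Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.
\bibitem{IMM} H.~Iritani, \'E.~Mann, T.~Mignon, \emph{Quantum Serre theorem as a duality between quantum $D$-modules}, arXiv:1412.4523.
\bibitem{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78, Amer. Math. Soc., 2008.
\bibitem{LR} B.~Lasell, M.~Ramachandran, \emph{Observations on harmonic maps and singular varieties}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{Mo1} T.~Mochizuki, \emph{Asymptotic behaviour of tame nilpotent harmonic bundles with trivial parabolic structure}, J. Differential Geom. 62 (2002).
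\bibitem{Mo2} T.~Mochizuki, \emph{A characterization of semisimple local system by tame pure imaginary pluri-harmonic metric}, arXiv:math/0402122; included in Mem. Amer. Math. Soc. 185 (2007).
\bibitem{Mo3} T.~Mochizuki, \emph{Twistor property of GKZ-hypergeometric systems}, arXiv:1501.04146.
\bibitem{OT} Y.~Ostrover, I.~Tyomkin, \emph{On the quantum homology algebra of toric Fano manifolds}, Selecta Math. 15 (2009).
\bibitem{RS} T.~Reichelt, C.~Sevenheck, \emph{Hypergeometric Hodge modules}, Algebr. Geom. 7 (2020).
\bibitem{Sab} C.~Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex Hodge structure}, J. reine angew. Math. 621 (2008).
\bibitem{SS} C.~Sabbah, C.~Schnell, \emph{The MHM Project}, online monograph.
\bibitem{Sai1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem{Sai2} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990); \emph{Decomposition theorem for proper K\"ahler morphisms}, T\^ohoku Math. J. 42 (1990).
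\bibitem{Sim} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).
\bibitem{Tos} O.~To\v si\'c, \emph{Constant energy families of harmonic maps}, arXiv:2404.13774.
\end{thebibliography}

\end{document}
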